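\documentclass[11pt]{llncs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{fullpage}
\spnewtheorem{observation}[lemma]{Observation}{\bfseries}{\itshape}

\newcommand{\DIST}{\mathit{DIST}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\rep}{\mathrm{rep}}

\begin{document}

\title{A Greedy Route to Compression-Based\\ Edit-Distance Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Edit distance is easier to compute for strings that compress well.
Hermelin, Landau, Landau and Weimann showed that for strings of total
length $N$, given by straight-line programs of total size $n$, it can be
found in $O(nN\log(N/n))$ time when the costs are rational, and in
$O(n^{2/3}N^{4/3})$ time when they are arbitrary. The first bound rests on
a succinct encoding of distance tables and on a divide-and-conquer
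algorithm that multiplies the encoded tables.

\hspace{10pt} We prove this bound from first principles, using neither
tool. A block of the dynamic programming grid acts as a network of adjacent
comparators. We show that once the output of such a network on the
decreasing sequence is known, its output on any other sequence is produced
by a four-line greedy loop. This one loop both builds the tables and
applies them. We also cut the strings into blocks by a single rule, which
shortens the proof of the second bound as well.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A compressed string exposes its repetitions, and an algorithm can use them
to avoid doing the same work twice. Edit distance is a natural target for
this idea. The textbook method~\cite{WF74} fills a grid of $O(N^2)$ cells,
and when both strings are repetitive, many rectangular blocks of the grid
are copies of one another. One can prepare a table for each distinct block,
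and then cross every copy in time close to its perimeter.

Hermelin, Landau, Landau and Weimann~\cite{HLLW} carried out this plan for
\emph{straight-line programs} (SLPs), which capture many dictionary-based
compression schemes~\cite{Rytter03}. For rational costs, much of the
difficulty of their proof lies in the results it imports. The table of
boundary-to-boundary distances of a block, called its $\DIST$ table, must
be encoded in linear space~\cite{Schmidt98}. Two encoded tables must be
merged, which is done by Tiskin's unit-Monge multiplication
algorithm~\cite{Tiskin15}. A further routine applies an encoded table to a
vector. This leads to the question:
\begin{quote}
``Can the same running time be reached by a short argument that imports
none of this theory?''
\end{quote}
We show that it can. Throughout, $N$ is the combined length of the two
strings and $n$ is the combined size of their SLPs.

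\subsection{Our results}

We give new proofs of both theorems of~\cite{HLLW}. The first is our main
subject.

\begin{theorem}[\cite{HLLW}]
\label{thm:rational}
Fix a rational scoring function. The edit distance of two strings of total
length $N$, presented as SLPs of total size $n$, is computable in
$O(nN\log(N/n))$ time.
\end{theorem}

Our proof of Theorem~\ref{thm:rational} invokes no outside result, and its
only nontrivial data structure is a binary tree over an array. The same
outline handles costs that need not be rational.

\begin{theorem}[\cite{HLLW}]
\label{thm:arbitrary}
For any scoring function, the edit distance of two strings of total length
$N$, presented as SLPs of total size $n$, is computable in
$O(n^{2/3}N^{4/3})$ time.
\end{theorem}

The simplification comes from two ingredients:
\begin{enumerate}
\item \emph{A greedy evaluation of comparator networks}
  (Lemma~\ref{lem:replay}). The table of a block is just its output on one
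  test input, and a single loop derives from it the output on any input.
  To build the table of a larger block, we pass the test input through its
  two parts. This replaces the succinct encoding, the recursive
  multiplication and the matrix--vector routine.
\item \emph{A one-rule partition} (Lemma~\ref{lem:partition}). When two
  lists of phrases are concatenated, we fuse the two phrases that meet if
  their total length is small. This replaces the analysis of key vertices
  and paths in the parse tree, and with it the second type of substring
  that the repository of~\cite{HLLW} has to treat.
\end{enumerate}
Only the second ingredient bears on Theorem~\ref{thm:arbitrary}. There we
still use the SMAWK algorithm~\cite{SMAWK}, as the original proof does.

\subsection{Related Work}

The block framework and the choice of block sizes are those
of~\cite{HLLW}, which improved Tiskin's $O(nN\log N)$
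bound~\cite{Tiskin15}. Gawrychowski~\cite{Gaw12} later reached
$O(nN\sqrt{\log(N/n)})$, also by way of unit-Monge multiplication; we do
not reprove that sharper bound. The partition step was reworked
in~\cite{Gaw12} and by Ganesh \emph{et al.}~\cite{GKLS}. The latter keep a
left, a middle and a right part for every long variable, and distinguish
six cases. Our rule is a streamlined form of their bottom-up construction.
Gawrychowski, Gorbachev and Kociumaka~\cite{GGK} gave a more elementary
analysis of Tiskin's multiplication and extended it to core-sparse Monge
matrices, which accommodate letter-dependent integer costs~\cite{GK25}.
Combining these papers gives the simplest earlier proof of
Theorem~\ref{thm:rational} that we know. It still needs a condensed matrix
representation, a bound on its size, and a divide-and-conquer product.

Several ideas below are borrowed. The view of the grid as a comparator
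network, including Lemma~\ref{lem:network}, is due to Krusche and
Tiskin~\cite{KT09}. They also evaluate the network quickly in the special
case of a block without matches. The role of the decreasing input goes back
to Floyd's test for sorting networks with adjacent
comparators~\cite[Section~5.3.4]{Knuth}. Identity~(\ref{eq:cut}) is a form
of Tiskin's min-plus formula for the Demazure product of
permutations~\cite{Tiskin15,Pflueger}. Lemma~\ref{lem:chains} adapts his
blow-up technique~\cite{TiskinBook} to letter-dependent costs.
Lemma~\ref{lem:dist} is the standard use of $\DIST$
tables~\cite{AALM,CLZ}. We prove each of these in the form we need.

The new step is the greedy loop, which in effect computes a Demazure
product of two permutations of $m$ elements in $O(m\log m)$ time. We are
not aware of it in the literature; a different combinatorial rule for this
product is given by Li \emph{et al.}~\cite{LORYY}. The loop was suggested
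by the classical matroid approach to scheduling unit jobs (see,
\emph{e.g.},~\cite{GT84}), and its array $D$ plays the part of the slack in
Hall's condition.

\subsection{Paper Organization}

Section~\ref{sec:prelim} fixes notation and reduces rational costs to an
unweighted problem. Section~\ref{sec:block} describes the block algorithm.
Its two preparatory steps, the partition and the repository of tables,
occupy Sections~\ref{sec:partition} and~\ref{sec:repository}.
Section~\ref{sec:together} adds up the running times.

\section{Preliminaries}
\label{sec:prelim}

We use a RAM with $\Theta(\log N)$-bit words. For arbitrary scoring
functions, adding or comparing two costs takes one step. In time bounds,
$\log y$ stands for $\log_2(2+y)$.

\medskip
\noindent\textbf{Edit Distance:} Fix a finite alphabet and a \emph{scoring
function}, that is, costs $\del(a)$, $\ins(b)$ and $\rep(a,b)$ for
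deleting, inserting and replacing letters. It is \emph{rational} if all
these constants are. The \emph{grid} of $A=a_1a_2\cdots$ and
$B=b_1b_2\cdots$ has a vertex $(i,j)$ in row $i$ and column $j$, for
$0\le i\le|A|$ and $0\le j\le|B|$, with $(0,0)$ at the top left. Edges
enter $(i,j)$ from $(i-1,j)$, $(i,j-1)$ and $(i-1,j-1)$, with weights
$\del(a_i)$, $\ins(b_j)$ and $\rep(a_i,b_j)$ respectively. The \emph{edit
distance} is the least weight of a path from $(0,0)$ to $(|A|,|B|)$.
\emph{Cell} $(i,j)$ is the unit square whose bottom-right corner is
$(i,j)$.

\medskip
\noindent\textbf{Straight-line programs:} An SLP is a sequence of
variables, each with one rule. The rule is either $X\to a$ for a letter
$a$, or $X\to YZ$ for earlier variables $Y$ and $Z$. The SLP generates the
string derived from its last variable, and its size is the number of
variables. As usual, every variable is assumed to take part in that
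derivation. Hence $n<2N$.

\medskip
\noindent\textbf{Chains:} A \emph{chain} is a sequence of cells that
increases strictly in both coordinates. In the \emph{longest chain
problem}, some pairs of letters are declared to \emph{match}, and we seek
the largest size of a chain of cells $(i,j)$ for which $a_i$ matches $b_j$.
The match relation need not be equality.

\begin{lemma}
\label{lem:chains}
For a rational scoring function, edit distance reduces in $O(N)$ time to
the longest chain problem for two strings of length $O(N)$, over a fixed
alphabet, given by SLPs of size $O(n)$.
\end{lemma}

\begin{proof}
Scale the costs to integers, and define the \emph{gain}
$g(a,b)=\del(a)+\ins(b)-\rep(a,b)$. The cells that a path crosses
diagonally form a chain, and every chain arises in this way. So the edit
distance is $\sum_i\del(a_i)+\sum_j\ins(b_j)$ minus the largest total gain
of a chain.

Let $W$ be a positive integer constant bounding all gains. Replace each
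letter $a$ by the string $(a,1)\cdots(a,W)$, and let $(a,r)$ match $(b,s)$
iff $r=s\le g(a,b)$. Lengths and SLP sizes grow by a constant factor. The
matching cells of the new grid correspond to the triples $(i,j,r)$ with
$1\le r\le g(a_i,b_j)$. Taking all triples over the cells of an old chain
gives a new chain whose size is at least the old gain.

Conversely, split a chain of triples into runs, starting a new run whenever
$i$ and $j$ both increase. Consecutive triples in a run share $i$ or $j$,
so $r$ strictly increases along the run. A run ending at $(i,j,r)$ thus has
at most $r\le g(a_i,b_j)$ members. The cells $(i,j)$ at which the runs end
form an old chain, and its gain is at least the number of triples. \qed
\end{proof}

\section{The Block Edit-Distance Algorithm}
\label{sec:block}

The \emph{block} $(U,V)$ is the grid of two nonempty strings $U$ and $V$.
Write $u=|U|$, $v=|V|$ and $m=u+v$. The \emph{input boundary} of the block
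consists of its left and top sides, and the \emph{output boundary} of its
bottom and right sides. Along each boundary, going from the bottom-left
corner to the top-right corner, number the vertices $0,\ldots,m$ and the
edges $1,\ldots,m$. For each theorem we define a map from labelings of the
input boundary to labelings of the output boundary. The first is for the
longest chain problem.

\begin{definition}[Network map]
Label the input edges with distinct integers. A cell with label $\alpha$ on
its left side and $\beta$ on its top side labels its bottom and right
sides, in this order, with $\alpha,\beta$ if it is matching, and with
$\min(\alpha,\beta),\max(\alpha,\beta)$ otherwise. The network map returns
the labels of the output edges.
\end{definition}

Process the cells row by row. The frontier is a staircase of $m$ edges that
moves from the input boundary to the output boundary. Cell $(i,j)$ replaces
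edges $d$ and $d+1$ of the staircase, where $d=u-i+j$. It either leaves the
list of labels unchanged, or applies \emph{comparator} $d$, which puts
entries $d$ and $d+1$ in increasing order. We call any sequence of such
comparators a \emph{network}.

Given a threshold $t$, call a label \emph{small} if it is at most $t$, and
\emph{large} otherwise. The \emph{profile} of a list is the vector
$S(0),\ldots,S(m)$, where $S(d)$ counts the small labels among the first
$d$. Comparator $d$ leaves a small label in position $d$ iff one of its two
labels is small. Its only effect on the profile is therefore
\begin{equation}
\label{eq:update}
S(d)\;\leftarrow\;\min\{S(d-1)+1,\;S(d+1)\}.
\end{equation}

\begin{lemma}
\label{lem:network}
Apply the network map of $(U,V)$ to $m,m-1,\ldots,1$. The size of a longest
chain of matching cells is the number of labels greater than $v$ among the
first $v$ outputs.
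\end{lemma}

\begin{proof}
Let $T[i,j]$ be $j$ minus the size of a longest such chain among the cells
$(i',j')$ with $i'\le i$ and $j'\le j$. A chain of these cells has at most
one member with $i'=i$ or $j'=j$. Hence $T[i,j]=T[i-1,j-1]$ if cell $(i,j)$
is matching, and $T[i,j]=\min\{T[i,j-1]+1,\,T[i-1,j]\}$ otherwise. With
threshold $v$, the profile $S(d)=\max(0,d-u)$ of the input lists the values
of $T$ along the initial staircase. By~(\ref{eq:update}), the profile keeps
listing the values of $T$ along the staircase as it moves. At the end,
$S(v)=T[u,v]$. \qed
\end{proof}

The second map is for arbitrary scoring functions.

\begin{definition}[Distance map]
Let $\DIST[k,p]$ be the least weight of a path from input vertex $k$ to
output vertex $p$, or $\infty$ if there is none. The distance map takes
labels $I[k]\in\mathbb{R}\cup\{\infty\}$ on the input vertices, and gives
output vertex $p$ the label $\min_k(I[k]+\DIST[k,p])$.
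\end{definition}

If the top-left corner is labeled $0$ and all other inputs $\infty$, the
bottom-right corner receives the edit distance. Both maps can be evaluated
piece by piece.

\begin{observation}
\label{obs:cut}
Cut a block in two along a grid line. Either map of the block is obtained
by applying the map of the top (or left) part and then that of the other
part, each to the current labels on its own input boundary.
\end{observation}

\begin{proof}
The network map is defined cell by cell, so for it the claim is immediate.
For the distance map, a path that ends in the first part lies entirely in
it. A path that ends in the second part either starts there, or runs in the
first part up to the cutting line and in the second part afterwards. \qed
\end{proof}

Let $x$ be an integer parameter with $1\le x\le N$. The following procedure
evaluates either map on the whole grid.

\medskip
\noindent\textbf{Block Edit Distance}
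\begin{enumerate}
\item Cut $A$ and $B$ into $O(N/x)$ phrases of length at most $x$, drawn
  from small dictionaries. This cuts the grid into $O(N^2/x^2)$ blocks.
\item For each pair of dictionary words, one for $A$ and one for $B$,
  compute a \emph{table}: the outputs of their block on certain test
  inputs.
\item Label the input boundary of the grid. Visit the blocks row by row,
  and use the table of each block to apply its map.
\item Read the answer from the output boundary.
\end{enumerate}
Correctness follows by repeated use of Observation~\ref{obs:cut}. It
remains to construct the phrases and the tables, and to show how a table is
used.

\section{Constructing the $x$-partition}
\label{sec:partition}

A \emph{dictionary} is a sequence of words, each of which is a letter or
the concatenation of two earlier words. A word is stored as its length
together with its letter or two pointers. An \emph{$x$-partition} of a
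string writes it as a concatenation of at most $3N/x$ \emph{phrases}, taken
from a dictionary whose words all have length at most $x$.

\begin{lemma}
\label{lem:partition}
Each of $A$ and $B$ has an $x$-partition with at most $n$ dictionary words,
and it can be found in $O(nN/x)$ time.
\end{lemma}

\begin{proof}
For each variable in turn, we form a list of phrases that spells its
string. For $X\to a$, the list is $(a)$, and $a$ joins the dictionary. For
$X\to YZ$, concatenate copies of the lists of $Y$ and $Z$. If the two
phrases that meet have total length at most $x$, fuse them into one phrase
and add it to the dictionary.

Each rule adds at most one word, of length at most $x$. By induction, any
two neighboring phrases in a list have total length greater than $x$, since
fusing only lengthens a phrase. So every list has at most
$2N/x+1\le 3N/x$ phrases, and takes $O(N/x)$ time to write down. \qed
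\end{proof}

\section{Constructing the Repository}
\label{sec:repository}

We specify the test inputs for each map, and show that the resulting table
lets us evaluate the map quickly. Building the tables then needs no further
idea.

\subsection{Rational scoring functions}

The network map has a single test input, the decreasing list
$m,m-1,\ldots,1$. We record its output as a permutation $\sigma$, where
$\sigma(p)$ is the starting position of the label that ends in position
$p$. The following loop computes the output on any list $z[1..m]$ of
distinct integers.

\medskip
\noindent\textbf{Replay$(\sigma,z)$.} Set $D[1..m]$ to zero. For
$p=1,\ldots,m$:
\begin{enumerate}
\item let $k$ be the leftmost position of a minimum of $D[\sigma(p)..m]$;
\item let $q$ be the position of the minimum of $z[1..k]$;
\item output $z[q]$, and set $z[q]\leftarrow\infty$;
\item add $1$ to all of $D[q..m]$, and subtract $1$ from all of
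  $D[\sigma(p)..m]$.
\end{enumerate}

\begin{example}
Comparators $2,1,3$, in this order, turn $(4,3,2,1)$ into $(2,4,1,3)$, so
$\sigma=(3,1,4,2)$. On $z=(1,4,3,2)$ the loop chooses
$(k,q)=(3,1),(3,3),(4,4),(2,2)$. It outputs $(1,3,2,4)$, as the network
does.
\end{example}

For the analysis, fix a network and an input $z_1,\ldots,z_m$. Let
$\tau(p)$ be the starting position of the label that the network brings to
position $p$ on this input. For $0\le p,k\le m$, put
\[
D_p(k)=\#\{r\le p:\sigma(r)>k\}-\#\{r\le p:\tau(r)>k\}.
\]
Then $D_0(k)=0$ and $D_p(m)=0$. With brackets denoting $0/1$ indicators,
\begin{equation}
\label{eq:step}
D_p(k)=D_{p-1}(k)+[\tau(p)\le k]-[\sigma(p)\le k].
\end{equation}

\begin{lemma}
\label{lem:cut}
Fix $p$ and a threshold $t$, and call the first $p$ output labels
\emph{taken}. Let $e(k)$ be the number of small untaken labels among
$z_1,\ldots,z_k$ plus the number of large taken labels among
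$z_{k+1},\ldots,z_m$. Then
\[
\min_{0\le k\le m}\bigl(D_p(k)+e(k)\bigr)=0.
\]
\end{lemma}

\begin{proof}
Let $S$ be the profile of $z$, and let $E_k(d)=\max(0,d-k)$. Since $S$
grows in steps of $0$ or $1$, we have $S(d)=\min_k(S(k)+E_k(d))$, with the
minimum attained at $k=d$. Let $\Phi$ perform the network's
updates~(\ref{eq:update}) on an arbitrary vector. Each update commutes with
pointwise minima and with adding a constant, so
$\Phi S=\min_k(S(k)+\Phi E_k)$. Now $E_k$ is the profile of the decreasing
list with threshold $m-k$, whose small labels are those starting in
positions beyond $k$. Evaluating at $p$ therefore gives
\begin{equation}
\label{eq:cut}
\#\{\text{small taken labels}\}
=\min_k\bigl(S(k)+\#\{r\le p:\sigma(r)>k\}\bigr).
\end{equation}
The expression being minimized equals $D_p(k)$, plus the number of small
labels among $z_1,\ldots,z_k$, plus the number of taken labels among
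$z_{k+1},\ldots,z_m$. The last two terms count every small taken label
once, and exactly $e(k)$ other labels. Subtracting the left side
of~(\ref{eq:cut}) proves the claim. \qed
\end{proof}

\begin{lemma}
\label{lem:replay}
Replay$(\sigma,z)$ produces the output of the network on $z$, in
$O(m\log m)$ time.
\end{lemma}

\begin{proof}
We first show that $D_p(k)\ge0$ for all $p$ and $k$. A taken label starting
beyond position $k$ has overtaken every untaken label among
$z_1,\ldots,z_k$. It is smaller than each of them, because a comparator
only moves a label ahead of a larger one. Some threshold therefore makes
all labels of the first kind small and all labels of the second kind large.
For that threshold $e(k)=0$, and Lemma~\ref{lem:cut} gives $D_p(k)\ge0$.

Now suppose that the first $p-1$ rounds chose the positions
$\tau(1),\ldots,\tau(p-1)$. By~(\ref{eq:step}), the array $D$ holds
$D_{p-1}$. It is nonnegative and ends in $0$, so line~1 finds the least
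$k^*\ge\sigma(p)$ with $D_{p-1}(k^*)=0$. Then
$0\le D_p(k^*)=[\tau(p)\le k^*]-1$, so $\tau(p)\le k^*$. Thus $\tau(p)$ is
a candidate in line~2.

To see that it wins, apply Lemma~\ref{lem:cut} with $t=z_{\tau(p)}-1$. As
both terms are nonnegative, there is a $k$ with $D_p(k)=e(k)=0$. The label
$z_{\tau(p)}$ is large and taken, so $\tau(p)\le k$.
Then~(\ref{eq:step}) forces $D_{p-1}(k)=0$ and $\sigma(p)\le k$, whence
$k^*\le k$. Since $e(k)=0$, no untaken label among $z_1,\ldots,z_{k^*}$ is
smaller than $z_{\tau(p)}$. So line~2 chooses $q=\tau(p)$, completing the
induction.

For the running time, keep each of $D$ and $z$ in a balanced binary tree
whose leaves are the positions. Each node stores an offset, and an array
entry is the sum of the offsets on its path to the root. Each node also
stores the value and position of the leftmost minimum in its subtree,
ignoring offsets above the node. An interval is a union of $O(\log m)$
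subtrees, which have $O(\log m)$ ancestors in all. Hence each line takes
$O(\log m)$ time. \qed
\end{proof}

\subsection{Arbitrary scoring functions}

The distance map has $m+1$ test inputs, each with $0$ at one input vertex
and $\infty$ at the others. Their outputs are the rows of $\DIST$.

A real matrix $M$ is \emph{Monge} if, for all $k$ and $p$,
\begin{equation}
\label{eq:monge}
M[k,p]+M[k+1,p+1]\le M[k,p+1]+M[k+1,p].
\end{equation}
Deleting a row, or adding a constant to a row, preserves this property. The
SMAWK algorithm~\cite{SMAWK} finds all column minima of a Monge matrix in
time linear in the number of rows plus columns, provided that two entries
can be compared in constant time.

\begin{lemma}
\label{lem:dist}
Given $\DIST$, the distance map can be evaluated on any input $I$ in $O(m)$
time.
\end{lemma}

\begin{proof}
The entry $\DIST[k,p]$ is finite exactly when $k-p\in[-v,u]$. If $k-p$ is
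at distance $h\ge1$ from this interval, replace the entry by $h^2\Omega$,
where $\Omega$ is a sufficiently large number. We keep $\Omega$ symbolic,
and compare entries by their coefficients of $\Omega$ first.

The resulting matrix is Monge. Suppose that none of the four entries
in~(\ref{eq:monge}) was replaced. By planarity, lightest paths from input
$k$ to output $p+1$ and from input $k+1$ to output $p$ share a vertex, and
exchanging their tails proves the inequality. Otherwise, the right side has
the larger coefficient of $\Omega$. Indeed, either only entries on the
right were replaced, or the coefficients are $2h^2$ and
$(h-1)^2+(h+1)^2$.

Delete the rows with $I[k]=\infty$; if none remains, all outputs are
$\infty$. Otherwise, implicitly add $I[k]$ to each remaining row $k$ and
run SMAWK. The column minima are the outputs, where a minimum involving
$\Omega$ stands for $\infty$. \qed
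\end{proof}

\subsection{Filling the repository}

Consider blocks whose sides have length at most $x$. Each has $O(c)$ test
inputs, and its table allows one evaluation in $O(f)$ time, where
\[
(c,f)=(1,\;x\log x)\ \text{ for the network map,}\qquad
(c,f)=(x,\;x)\ \text{ for the distance map.}
\]

\begin{lemma}
\label{lem:repository}
The tables of all pairs of dictionary words can be computed in $O(n^2cf)$
time.
\end{lemma}

\begin{proof}
Take the at most $n^2$ pairs $(U,V)$ in lexicographic order of their
dictionary indices. A pair of letters takes constant time. In any other
pair, one word is the concatenation of two earlier words. This cuts the
block into two parts whose tables are already known. By
Observation~\ref{obs:cut}, each test input costs two evaluations. \qed
\end{proof}

\section{Putting It All Together}
\label{sec:together}

It remains to total the four steps and choose $x$.

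\begin{lemma}
\label{lem:total}
The block algorithm takes $O(n^2cf+N^2f/x^2)$ time.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:partition}, step~1 takes $O(nN/x)$ time, and
$nN/x\le n^2+N^2/x^2$. Step~2 is Lemma~\ref{lem:repository}. Step~3 makes
$O(N^2/x^2)$ evaluations, each on a contiguous part of one array of labels.
Initializing this array and reading the answer take $O(N)$ time, which is
within the bound because $f\ge x$ and $x\le N$. \qed
\end{proof}

For a rational scoring function, apply Lemma~\ref{lem:chains}, which
increases $n$ and $N$ by at most constant factors. Then evaluate the
network map of the whole grid on the decreasing list, and read off the
longest chain by Lemma~\ref{lem:network}. This takes
$O((n^2x+N^2/x)\log x)$ time. Choose $x=\lceil N/n\rceil$, which is
$\Theta(N/n)$ since $n<2N$. The time becomes $O(nN\log(N/n))$, and
Theorem~\ref{thm:rational} follows.

For an arbitrary scoring function, evaluate the distance map of the whole
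grid, with $0$ at the top-left corner and $\infty$ at the other inputs.
This takes $O(n^2x^2+N^2/x)$ time. The choice
$x=\lceil(N/n)^{2/3}\rceil$ gives $O(n^{2/3}N^{4/3})$, and
Theorem~\ref{thm:arbitrary} follows.

\end{document}
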